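# Orbitally stable traveling waves in two and three dimensions for the system of nonlinear Schrödinger equations with derivative nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Colin–Colin model of laser-plasma interaction in dimension two, where it is $L^2$-critical, and in dimension three, where it is $L^2$-supercritical. We prove that it has orbitally stable traveling waves in both dimensions. In dimension two this holds for all positive dispersion coefficients with $\alpha\ne\gamma$. We obtain stable sets of ground states up to a sharp critical charge, and for small charge we obtain unique, individually stable ground states. In dimensions two and three, for coefficients near the mass resonance, every ground state in an explicit range of small gaps is individually stable. We also show that the earlier stability criterion for dimension two applies to no ground state.

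*Mathematics Subject Classification* (2020): 35Q55; 35B35; 35A15; 35C08

*Key words and phrases*: System of Schrödinger equations, Derivative nonlinearity, Ground state, Traveling waves, Orbital stability

## 1. Introduction

This paper concerns the stability of traveling waves of

$$
\begin{cases}
i\partial_tu_1+\alpha\Delta u_1=-(\nabla\cdot u_3)u_2,\\
i\partial_tu_2+\beta\Delta u_2=-(\nabla\cdot\overline{u_3})u_1,\\
i\partial_tu_3+\gamma\Delta u_3=\nabla(u_1\cdot\overline{u_2}),
\end{cases}\qquad (t,x)\in\mathbb R\times\mathbb R^d,\quad d\in\{2,3\},
\tag{1.1}
$$

where $u_1,u_2,u_3$ take values in $\mathbb C^d$. Colin and Colin [CC] derived (1.1) from a model of laser-plasma interaction, and asked whether it has solitary waves and whether they are stable. We assume $\alpha,\beta,\gamma>0$. The case of three negative coefficients reduces to this one by $(t,x)\mapsto(-t,-x)$.

The scaling critical index of (1.1) is $d/2-1$. Thus the system is $L^2$-critical for $d=2$ and $L^2$-supercritical for $d=3$. For the scalar power-type equation, the ground states are unstable in both situations.

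Write $U=(u_1,u_2,u_3)$, $\mathcal H^1=(H^1(\mathbb R^d))^{3d}$ and $(\alpha_1,\alpha_2,\alpha_3)=(\alpha,\beta,\gamma)$. The norm and inner product of $L^2$ are $\|\cdot\|$ and $(\cdot,\cdot)$. We use the following result, in the form stated in [HI1, Theorem 1.1].

**Theorem 1.1** (Local well-posedness, [H, HKO]). *If $\alpha\ne\gamma$, then (1.1) is locally well-posed in $\mathcal H^1$, with an existence time depending only on the norm of the data.*

The flow conserves the energy and the momentum

$$
E(U)=\frac12\sum_j\alpha_j\|\nabla u_j\|^2+N(U),\qquad N(U)=\operatorname{Re}(u_3,\nabla(u_1\cdot\overline{u_2})),\qquad \mathbf P(U)=-\frac12\sum_j\operatorname{Re}(iu_j,\nabla u_j).
$$

The equations give $\frac d{dt}\|u_2\|^2=\frac d{dt}\|u_3\|^2=-\frac d{dt}\|u_1\|^2$. Hence the flow also conserves the two charges

$$
Q_1=\tfrac12(\|u_1\|^2+\|u_2\|^2),\qquad Q_2=\tfrac12(\|u_1\|^2+\|u_3\|^2).
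$$

For $\omega,\nu\in\mathbb R$ and $\mathbf c\in\mathbb R^d$, put $(\omega_1,\omega_2,\omega_3)=(\omega+\nu,\omega,\nu)$ and $D_j=-\alpha_j\Delta+i\mathbf c\cdot\nabla+\omega_j$. The action is

$$
S=E+\omega Q_1+\nu Q_2+\mathbf c\cdot\mathbf P=\frac12\sum_j(D_ju_j,u_j)+N .
$$

A critical point $\Phi=(\varphi_j)_j$ of $S$ solves

$$
D_1\varphi_1=(\nabla\cdot\varphi_3)\varphi_2,\qquad D_2\varphi_2=(\nabla\cdot\overline{\varphi_3})\varphi_1,\qquad D_3\varphi_3=-\nabla(\varphi_1\cdot\overline{\varphi_2}),
\tag{1.2}
$$

and gives the traveling wave $u_j=e^{i\omega_jt}\varphi_j(x-\mathbf ct)$. The symbol of $D_j$ is $\alpha_j|\xi-\mathbf c/2\alpha_j|^2+b_j$, with the gap $b_j=\omega_j-|\mathbf c|^2/4\alpha_j$. We have

$$
b_1=b_2+b_3-\frac{\kappa|\mathbf c|^2}{4},\qquad \kappa:=\frac1\alpha-\frac1\beta-\frac1\gamma .
\tag{1.3}
$$

The relation $\kappa=0$ is the *mass resonance*. When $b_1,b_2,b_3>0$, we denote by $\mathcal G_{\omega,\nu,\mathbf c}$ the set of *ground states*, that is, nonzero solutions of (1.2) with least action.

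All the conserved quantities are invariant under the group $G$ of maps

$$
U\mapsto(e^{i\vartheta}\mathsf Uu_1,\ \mathsf Uu_2,\ e^{i\vartheta}u_3)(\cdot-y),\qquad y\in\mathbb R^d,\ \vartheta\in\mathbb R,\ \mathsf U\in \mathrm U(d).
$$

These are the translations, the phase rotations and the changes of the common polarization of $u_1,u_2$.

**Definition 1.1.** A set $\mathcal S\subset\mathcal H^1$ is *orbitally stable* if, for each $\eta>0$, all data sufficiently close to $\mathcal S$ give global solutions with $\sup_{t\in\mathbb R}\operatorname{dist}_{\mathcal H^1}(U(t),\mathcal S)<\eta$. A single ground state $\Phi$ is *orbitally stable* if its orbit $G\Phi$ is.

Hirayama and Ikeda [HI1] treated the case $\omega=\nu$. They constructed ground states, and proved that the set of those satisfying

$$
(4-2d)\,\omega\,(Q_1+Q_2)+(3-d)\,\mathbf c\cdot\mathbf P\ge\eta>0
\tag{1.4}
$$

is stable if it is not empty. For $d=1$ and small speed, this set contains all ground states when $\eta$ is small. For $d=3$ it is empty, as they note. We show in Appendix A that it is also empty for $d=2$. To our knowledge, therefore, no solitary wave of (1.1), and no set of solitary waves, was known to be stable for $d\ge2$.

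Our first result is for $d=2$ and general coefficients. Define

$$
a_*=\inf_{u_1,u_2}\frac{\gamma\,(\|u_1\|^2+\|u_2\|^2)(\alpha\|\nabla u_1\|^2+\beta\|\nabla u_2\|^2)}{\|u_1\cdot\overline{u_2}\|^2},
$$

which is positive by the Gagliardo–Nirenberg inequality. For $a,\varepsilon>0$ and $\mathbf c\ne0$, put $\nu=(1+\varepsilon^2)|\mathbf c|^2/4\gamma$. Let $\mathcal N_{a,\varepsilon,\mathbf c}$ be the set of minimizers of $E+\nu Q_2+\mathbf c\cdot\mathbf P$ under the constraint $2Q_1=a$.

**Theorem 1.2** (Stability in two dimensions). *Let $d=2$, $\alpha,\beta,\gamma>0$, $\alpha\neq\gamma$ and $\mathbf c\ne0$.*

1. *For each $a\in(0,a_*)$ there is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, the set $\mathcal N_{a,\varepsilon,\mathbf c}$ is nonempty, consists of ground states, and is orbitally stable. For $a>a_*$ the infimum is $-\infty$ for every $\varepsilon>0$.*
2. *There is $\delta=\delta(\alpha,\beta,\gamma)>0$ such that, if $0<a<\delta$ and $a^2\log(1/\varepsilon)>1/\delta$, then*
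$$\mathcal N_{a,\varepsilon,\mathbf c}=\mathcal G_{\omega,\nu,\mathbf c}=G\Phi$$
*for some $\omega$ and $\Phi$. This ground state is unique up to $G$ and orbitally stable.*

The second result includes the supercritical dimension.

**Theorem 1.3** (Stability near the mass resonance). *Let $d\in\{2,3\}$ and $M>1$. There is $\delta>0$ with the following property. Assume that $\mathbf c\neq0$, $b_2>0$, that $\alpha,\beta,\gamma$ and $b_3/b_2$ lie in $[1/M,M]$, and that*

$$
\frac{|\kappa|}{\delta}\le\frac{b_2}{|\mathbf c|^2}\le\delta .
\tag{1.5}
$$

*Then $\mathcal G_{\omega,\nu,\mathbf c}\ne\emptyset$, and every $\Phi\in\mathcal G_{\omega,\nu,\mathbf c}$ is orbitally stable.*

Condition (1.5) can be met whenever $|\kappa|\le\delta^2$. So (1.1) has stable traveling waves in dimension three for an open set of coefficients containing all the resonant ones. Taking $\omega=\nu$ gives a statement about the ground states of [HI1] themselves.

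**Corollary 1.4.** *Let $d\in\{2,3\}$ and $\beta=\gamma=2\alpha$. There is $\delta>0$ such that, if $0<\omega-|\mathbf c|^2/8\alpha\le\delta|\mathbf c|^2$, then every element of $\mathcal G_{\omega,\omega,\mathbf c}$ is orbitally stable.*

*Remark 1.1.* For $\kappa=0$ and fixed $\mathbf c$, the waves in Theorem 1.3 have $\mathcal H^1$-norm $O(b_2^{1-d/4})$. Hence there are open sets of arbitrarily small data whose solutions do not scatter. This contrasts with the small data scattering proved in [H] for $\kappa>0$.

*Remark 1.2.* The proof of Theorem 1.2 also shows that, for $d=2$, every solution with $2Q_1<a_*$ is global and bounded in $\mathcal H^1$, however large $u_3$ is.

*Remark 1.3.* We do not decide whether stable waves exist for $d=3$ when $|\kappa|$ is large. When $a$ is not small, Theorem 1.2 gives only the stability of a set.

The mechanism is as follows. Eliminating $\varphi_3$ from (1.2) produces the attractive interaction

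$$
-\int\frac{|\xi|^2}{\gamma|\xi-\mathbf c/2\gamma|^2+b_3}\,\big|\widehat{\varphi_1\cdot\overline{\varphi_2}}\big|^2d\xi .
$$

At high frequencies this behaves like a cubic nonlinearity, in agreement with the scaling. For $\mathbf c\ne0$ and small $b_3$, however, the multiplier also has a Yukawa peak at $\xi=\mathbf c/2\gamma$, where the numerator does not vanish. The peak is a long-range, subcritical attraction. In the plane its strength diverges like $\log(1/b_3)$. It then binds $u_1$ to $u_2$ for any coefficients, and leads to the logarithmic Choquard equation. Near the resonance all three gaps can be small at once, and the limit is the three-wave system without derivatives.

We now describe related work and the methods we borrow. For the scalar derivative equation, stability was proved variationally by Colin and Ohta [CO]. Three-wave systems without derivatives are $L^2$-subcritical for $d\le3$, and their stability is studied in [CCO, A]. Traveling waves of such quadratic systems were constructed in [FHI], and with two frequencies in [HI2]. Small traveling waves also prevent scattering for the half-wave equation [BGLV]. We use the compactness method of Cazenave and Lions [CL] and the Lyapunov method of [W, GSS].

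We also need the nondegeneracy of the two limiting problems. For the Choquard equation we quote it from [CW, BCV]. Chen and Wang [ChW] proved it for the two-component quadratic system, and announced that their method applies to three components. We do not claim Proposition 2.1 as a new result, but we give a complete proof. It follows their scheme of angular positivity, a cumulative inequality and a monotone eigenfunction, the last of which they adapt from [FLZ]. We use log-convexity in $|x|^2$ where they use complete monotonicity.

| Notation | Meaning |
|---|---|
| $\mathbf e$ | the direction $\mathbf c/\lvert\mathbf c\rvert$ |
| $T_V$ | the tangent space at $V$ of the orbit $GV$ |
| $\perp$ | orthogonality for $\operatorname{Re}(\cdot,\cdot)$ |
| $\hat f$ | the unitary Fourier transform |
| $\iint Kfg$ | $\iint K(x-y)f(x)g(y)\,dx\,dy$ |

## 2. Properties of ground states to the limiting problems

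### 2.1. The three-wave system

Let $\theta_1,\theta_2,\theta_3>0$, and let $\mathbf e\in\mathbb R^d$ be a unit vector. For $V=(v_1,v_2,v_3)\in\mathcal H^1$, put

$$
\|v\|_j^2=\alpha_j\|\nabla v\|^2+\theta_j\|v\|^2,\qquad \|V\|_*^2=\sum_j\|v_j\|_j^2,\qquad N_\infty(V)=\operatorname{Re}\big(v_3,i(v_1\cdot\overline{v_2})\mathbf e\big).
$$

Let $S_\infty=\frac12\|V\|_*^2+N_\infty$ and $\mathcal Q=\frac12\sum_j\theta_j\|v_j\|^2$. A *ground state* of $S_\infty$ is a maximizer $V$ of $-N_\infty/\|\cdot\|_*^3$, normalized by $\|V\|_*^2=-3N_\infty(V)$. The first and second variations of the quotient give

$$
S_\infty'(V)=0,\qquad S_\infty''(V)\ge0\ \text{ on the $\|\cdot\|_*$-orthogonal complement of }V.
\tag{2.1}
$$

**Proposition 2.1** (Constrained nondegeneracy). *Let $d\in\{2,3\}$, and let $V$ be a ground state of $S_\infty$. If $H\ne0$, $\mathcal Q'(V)H=0$ and $H\perp T_V$, then $S_\infty''(V)[H,H]>0$.*

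*Proof.* Throughout, $\{j,k,l\}=\{1,2,3\}$.

**Step 1. The form of $V$.** Write $v_3=-iw\mathbf e+v_3^\perp$ with $v_3^\perp\cdot\mathbf e=0$. Then $N_\infty=-\operatorname{Re}\int w\,\overline{v_1}\cdot v_2$, so $v_3^\perp=0$. Passing to $\phi=(|v_1|,|v_2|,|w|)$ does not decrease the quotient. Hence $\phi$ is a scalar maximizer, and

$$
-\alpha_j\Delta\phi_j+\theta_j\phi_j=\phi_k\phi_l .
\tag{2.2}
$$

By standard elliptic theory, each $\phi_j$ is positive and real analytic, and decays exponentially with its derivatives. Since $\|\nabla v_j\|=\|\nabla\phi_j\|$, each $v_j/\phi_j$ is constant. Up to $G$, we therefore have $V=(\phi_1\zeta,\phi_2\zeta,-i\phi_3\mathbf e)$ with a unit vector $\zeta\in\mathbb C^d$.

Put $m=\phi_1\phi_2\phi_3$. We use the reflection argument of Lopes [Lo]. In any direction there is a hyperplane that bisects $\int m$. The two even reflections of $\phi$ across it have the same cubic integral as $\phi$, and their squared norms average to that of $\phi$. So both are ground states, and by analyticity they equal $\phi$. Each such hyperplane contains the centroid of $m$. After a translation, $\phi$ is thus radial.

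**Step 2. Nonradial directions.** For real $h=(h_1,h_2,h_3)$, let

$$
(\mathcal Lh)_j=(-\alpha_j\Delta+\theta_j)h_j-\phi_kh_l-\phi_lh_k,
$$

and let $\mathcal B$ be the associated quadratic form. By (2.1), $\mathcal B\ge0$ on every sector of spherical harmonics of degree at least one.

In degree one, replacing the radial profile $h$ by $(|h_j|)_j$ does not increase the form. So if $h$ is a null vector, so is $(|h_j|)_j$. By the strong maximum principle, either $h=0$ or no component vanishes for $r=|x|>0$. The null space is therefore spanned by $\phi'$, and $\phi_j'<0$. In higher degrees the centrifugal term is larger, so $\mathcal B$ is strictly positive.

**Step 3. The function $s_j=-\phi_j'/(r\phi_j)>0$ is nonincreasing.** By (2.2), the function $p=rs_j$ satisfies $p'\ge p^2-(d-1)p-\theta_j/\alpha_j$ for $r\ge1$. It does not blow up, so it is bounded. Thus $g_j=\log\phi_j$ has a bounded gradient, and $s_j$ is bounded.

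The Hessian of $g_j$ is $-s_jI+q_j\,x\otimes x/r^2$, where $q_j=-rs_j'$. Set

$$
H_j=\phi_j\,\partial_1\partial_2g_j=\phi_jq_j\frac{x_1x_2}{r^2}.
$$

Then $H_j=\partial_1\partial_2\phi_j-\partial_1\phi_j\,\partial_2g_j\in H^1$. With $\tilde g_j=g_k+g_l-g_j$, equation (2.2) reads $\alpha_j(\Delta g_j+|\nabla g_j|^2)=\theta_j-e^{\tilde g_j}$. We apply $\partial_1\partial_2$ and use $\nabla\partial_1g_j\cdot\nabla\partial_2g_j=(q_j^2-2s_jq_j)x_1x_2/r^2$. This gives

$$
(\mathcal LH)_j+4\alpha_js_jH_j=\phi_j\big(2\alpha_jq_j^2+e^{\tilde g_j}|\tilde g_j'|^2\big)\frac{x_1x_2}{r^2}.
$$

Test this equation with $H_j^-=\phi_j\max(-q_j,0)\,x_1x_2/r^2$, using radial cutoffs at infinity. The right side contributes a nonnegative amount, and the off-diagonal terms of $\mathcal L$ are negative. We obtain

$$
\mathcal B(H^-)+4\sum_j\alpha_j\int s_j|H_j^-|^2\le0 .
$$

Since $\mathcal B(H^-)\ge0$ by Step 2, we have $H^-=0$. Hence $q_j\ge0$.

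**Step 4. A cumulative inequality.** We claim that, for every $r>0$,

$$
\frac{\int_{|x|>r}m}{\int m}<\frac{\int_{|x|>r}\phi_j^2}{\int\phi_j^2}.
\tag{2.3}
$$

We drop the index $j$ and the area of the sphere. Put $I(r)=\int_r^\infty\phi^2t^{d-1}dt$. The positive measure $-\phi\phi't^d\,dt$ gives $(r,\infty)$ the mass $\frac12r^d\phi(r)^2+\frac d2I(r)$. Let $\bar s(r)$ be the mean of $s$ over $(r,\infty)$ for this measure. By Step 3, $\bar s(r)\le\min(s(r),\bar s(0))$. Integration by parts gives

$$
-\int_r^\infty\phi\Delta\phi\,t^{d-1}dt=\bar s(r)\Big(\frac12r^d\phi^2+\frac d2I(r)\Big)-s(r)r^d\phi^2\le\frac d2\bar s(0)I(r).
$$

Equality holds at $r=0$, and the inequality is strict for $r>0$. Since $m=\theta\phi^2-\alpha\phi\Delta\phi$, this proves (2.3).

By the layer cake formula, (2.3) has the following consequence. If $y$ is radial, nondecreasing and nonconstant, with $\phi_jy\in H^1$ and $\int my=0$, then

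$$
\int\phi_j^2y>0 .
\tag{2.4}
$$

**Step 5. There is no radial null vector.** For $\phi_jy\in H^1$, equation (2.2) gives

$$
\|\phi_jy\|_j^2=\alpha_j\int\phi_j^2|\nabla y|^2+\int m|y|^2 .
\tag{2.5}
$$

Let $\langle\cdot,\cdot\rangle_m$ be the inner product of the radial space $L^2(m\,dx)$, and put $a_j(y)=\alpha_j\int\phi_j^2|\nabla y|^2+2\int my^2$. For radial $h_j=\phi_jy_j$ we have

$$
\mathcal B(h)=\sum_ja_j(y_j)-\Big\|\sum_jy_j\Big\|_m^2 .
$$

By (2.1), this is nonnegative whenever $\langle\sum_jy_j,1\rangle_m=0$.

Define $A_j$ by $a_j(A_j\eta,y)=\langle\eta,y\rangle_m$ for all radial $y\in\phi_j^{-1}H^1$, and put $A=\sum_jA_j$. These operators are bounded, self-adjoint and nonnegative, and $A_j1=\frac12$. The equation $\mathcal Lh=0$ is equivalent to $y_j=A_j\eta$ with $A\eta=\eta$.

If $\langle\eta,1\rangle_m=0$, the choice $y_j=A_j\eta$ gives $\langle\eta,A\eta\rangle_m\ge\|A\eta\|_m^2$. Hence $0\le A\le1$ on functions of mean zero. On that subspace, $A^n$ converges strongly to the projection $\Pi$ onto $\ker(A-1)$.

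Next, $A_j$ preserves nondecreasing functions. Indeed, $y=A_j\eta$ is the unique minimizer of

$$
\alpha_j\int\phi_j^2|\nabla y|^2+2\int m\,(y-\eta/2)^2 .
$$

Suppose that $\eta$ is nondecreasing and that $y(r_1)>y(r_2)$ with $r_1<r_2$. Choose $r_0\in(r_1,r_2)$ with $t=y(r_0)\in(y(r_2),y(r_1))$. If $\eta(r_0)\le2t$, replace $y$ by $\min(y,t)$ on $(0,r_0)$. Otherwise replace it by $\max(y,t)$ on $(r_0,\infty)$. Either operation changes $y$ without increasing the functional, which is impossible.

Suppose now that $\mathcal L$ has a nonzero radial null vector. Since $A1=\frac32$, the corresponding $\eta$ has mean zero, so $\Pi\neq0$. Nondecreasing functions of mean zero span a dense subspace of the functions of mean zero. Hence $\eta=\Pi\eta_0\ne0$ for one such function $\eta_0$, and $\eta=\lim A^n\eta_0$ is nondecreasing.

The functions $y_j=A_j\eta$ are nondecreasing, have mean zero, and are not all constant. So the null vector $h_j=\phi_jy_j$ satisfies $\sum_j\theta_j(\phi_j,h_j)>0$ by (2.4). On the other hand, scaling in (2.2) gives

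$$
(\mathcal L\Xi)_j=-2\theta_j\phi_j,\qquad \Xi=2\phi+x\cdot\nabla\phi .
\tag{2.6}
$$

Pairing (2.6) with $h$ shows that the same sum is zero, a contradiction. Therefore $\ker\mathcal L=\operatorname{span}\{\partial_1\phi,\dots,\partial_d\phi\}$.

**Step 6. Conclusion.** By (2.6), $\mathcal B(\Xi)=-(4-d)\sum_j\theta_j\|\phi_j\|^2<0$. By (2.1), $\mathcal B$ has no two-dimensional negative subspace. So $\mathcal B\ge0$ on the $\mathcal B$-orthogonal complement of $\Xi$, which is $\{\sum_j\theta_j(\phi_j,h_j)=0\}$. On this complement it vanishes only on $\ker\mathcal L$.

A general perturbation can be written as

$$
H=\big((h_1+i\phi_1y_1)\zeta+\phi_1z_1,\ (h_2+i\phi_2y_2)\zeta+\phi_2z_2,\ -i(h_3+i\phi_3y_3)\mathbf e+z_3\big),
$$

where $h_j,y_j$ are real, $z_1\cdot\bar\zeta=z_2\cdot\bar\zeta=0$ and $z_3\cdot\mathbf e=0$. By (2.5),

$$
\begin{aligned}
S_\infty''(V)[H,H]={}&\mathcal B(h)+\sum_{j=1}^3\alpha_j\int\phi_j^2|\nabla y_j|^2+\int m(y_1-y_2-y_3)^2\\
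&+\sum_{j=1}^2\alpha_j\int\phi_j^2|\nabla z_j|^2+\int m|z_1-z_2|^2+\|z_3\|_3^2 .
\end{aligned}
$$

If $\mathcal Q'(V)H=0$, every term is nonnegative. They all vanish only if $h\in\ker\mathcal L$, the $y_j$ are constants with $y_1=y_2+y_3$, $z_1=z_2$ is constant, and $z_3=0$. This says that $H\in T_V$. ∎

### 2.2. The logarithmic Choquard equation

Let $X=\{\psi\in H^1(\mathbb R^2):\int\log_+|x|\,|\psi|^2<\infty\}$ and $L(x)=\frac1{2\pi}\log|x|$.

**Lemma 2.2** ([CW, Theorem 1.3], [BCV, Theorems 1–3]). *For $\tau>0$, a positive solution $u\in X$ of $-\Delta u+\tau u+(L*u^2)u=0$ is unique and radial up to translation, and decays faster than exponentially. The real kernel in $X$ of the linearized operator is spanned by $\partial_1u$ and $\partial_2u$.*

For $\mathbb C^2$-valued $\psi\in X$, put

$$
I(\psi)=(\alpha+\beta)\|\nabla\psi\|^2+\iint L\,|\psi|^2|\psi|^2 .
$$

A minimizer of $I$ under $\|\psi\|=1$ satisfies, for a unique $\tau\in\mathbb R$,

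$$
-(\alpha+\beta)\Delta\psi+2Y\psi=0,\qquad Y=\tau+L*|\psi|^2 .
\tag{2.7}
$$

**Proposition 2.3.** *There is a positive radial function $\phi_0$ such that every minimizer has the form $\psi=\phi_0(\cdot-y)\zeta$ with $|\zeta|=1$. Suppose that $\chi\in X$, $\chi\ne0$, satisfies $\chi\perp\psi,\ \partial_1\psi,\ \partial_2\psi$ and $\chi\perp\mathsf X\psi$ for all skew-Hermitian matrices $\mathsf X$. Then*

$$
\mathcal B_0(\chi):=(\alpha+\beta)\|\nabla\chi\|^2+2\int Y|\chi|^2+4\iint L\operatorname{Re}(\psi\cdot\bar\chi)\operatorname{Re}(\psi\cdot\bar\chi)>0 .
$$

*Proof.* The function $\phi_0=|\psi|$ is a scalar minimizer, hence a positive solution of (2.7). The map $\phi_0\mapsto s^2\phi_0(s\,\cdot)$ sends solutions to solutions. It multiplies $\|\phi_0\|^2=1$ by $s^2$, and replaces $\tau$ by $s^2(\tau+\frac1{2\pi}\log s)$, which takes every positive value. So Lemma 2.2 applies after rescaling and multiplying by a constant. The constraint then determines $\phi_0$ up to translation.

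The first two terms of $\mathcal B_0(\chi)$ equal $(\alpha+\beta)\int\phi_0^2|\nabla(\chi/\phi_0)|^2$. Applied to $\chi=\psi$, this shows that $\psi=\phi_0\zeta$. It also proves the positivity for all parts of $\chi$ except $h=\operatorname{Re}(\chi\cdot\bar\zeta)$.

For $h\perp\phi_0$, minimality gives $\mathcal B_0(h\zeta)\ge0$. If equality holds, the linearized operator $\mathcal L_0$ satisfies $\mathcal L_0h=t\phi_0$ for some $t\in\mathbb R$. By scaling, $\mathcal L_0$ maps $\Xi=2\phi_0+x\cdot\nabla\phi_0$ to a multiple of $\phi_0$. Since $(\Xi,\phi_0)=1$, pairing with $\Xi$ gives $t=0$.

Rescaling changes $\mathcal L_0$ only by a term proportional to $(\cdot,\phi_0)\phi_0$, which vanishes on $h$. Lemma 2.2 now gives $h\in\operatorname{span}\{\partial_1\phi_0,\partial_2\phi_0\}$, so $h=0$. ∎

## 3. Existence of ground states to the stationary problem

We use Lieb's lemma [Li] in the following form. If a bounded sequence in $H^1(\mathbb R^d)$, $d\le3$, does not tend to zero in $L^4$, then a translated subsequence has a nonzero weak limit.

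### 3.1. Ground states with given frequencies

**Proposition 3.1.** *Let $\|\cdot\|_*$ be a translation invariant Hilbert norm on $\mathcal H^1$, equivalent to the usual one. Let*

$$
N_*(V)=\operatorname{Re}\big(v_3,(i\mathbf k+t\nabla)(v_1\cdot\overline{v_2})\big),\qquad (\mathbf k,t)\in\mathbb R^{d+1}\setminus\{0\},
$$

*and put $s=\sup_{\|V\|_*=1}(-N_*(V))>0$. Every maximizing sequence has a translated subsequence that converges in $\mathcal H^1$. The nonzero critical points of least action of $\frac12\|\cdot\|_*^2+N_*$ are exactly the functions $V/(3s)$, where $V$ is a maximizer.*

*Proof.* The argument is the usual one; compare [HI1, Section 3]. Since $|N_*(V)|\le C\|V\|_*\|V\|_{L^4}^2$, a translated subsequence $V_n$ has a weak limit $V\ne0$. Local compactness gives $N_*(V_n)=N_*(V)+N_*(V_n-V)+o(1)$. With $p=\|V\|_*^2$, this yields $1\le p^{3/2}+(1-p)^{3/2}$. So $p=1$, and the convergence is strong.

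A nonzero critical point $V$ has action $\|V\|_*^2/6$ and satisfies $\|V\|_*^2=-3N_*(V)\le3s\|V\|_*^3$. Equality holds exactly for the rescaled maximizers, and these are critical points. ∎

In particular, $\mathcal G_{\omega,\nu,\mathbf c}\ne\emptyset$ whenever all the gaps are positive.

### 3.2. Ground states with given charge in two dimensions

Let $d=2$. The scaling $U\mapsto sU(s\,\cdot)$ preserves $a$ and $\varepsilon$. We may therefore assume $\mathbf c=2\gamma\mathbf e$, so that $b_3=\gamma\varepsilon^2$.

For $z=(u_1,u_2)$, put $f=u_1\cdot\overline{u_2}$ and $\mathcal T(z)=\alpha\|\nabla u_1\|^2+\beta\|\nabla u_2\|^2$. Let $b_1^0,b_2^0$ be the gaps for $\omega=0$, and let $b_*=\min(b_1^0,b_2^0)$. Completing the square in $u_3$ gives

$$
2(E+\nu Q_2+\mathbf c\cdot\mathbf P)=\mathcal F(z)+(D_3r,r),\qquad r=u_3+D_3^{-1}\nabla f .
\tag{3.1}
$$

Here $\mathcal F(z)=q(z)-\mathcal K(f)$, with

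$$
q(z)=\sum_{j=1}^2\int\Big(\alpha_j\Big|\xi-\frac{\mathbf c}{2\alpha_j}\Big|^2+b_j^0\Big)|\hat u_j|^2,\qquad
\mathcal K(f)=\int\frac{|\xi|^2\,|\hat f|^2}{\gamma(|\xi-\mathbf e|^2+\varepsilon^2)} .
$$

The multiplier in $\mathcal K$ is bounded, and is at most $1/\gamma+C_\varepsilon/|\xi|$. The Hardy–Littlewood–Sobolev inequality and interpolation give

$$
\int|\xi|^{-1}|\hat f|^2\le C\|f\|_{L^1}\|f\|_{L^2}.
\tag{3.2}
$$

By the definition of $a_*$, we obtain

$$
\mathcal F(z)\ge(1-a/a_*)\,\mathcal T(z)-C_\varepsilon\big(1+\mathcal T(z)^{1/2}\big)\qquad\text{if }\|z\|^2=a<a_* .
\tag{3.3}
$$

Let $F(a)=\inf\{\mathcal F(z):\|z\|^2=a\}$. By (3.1), the elements of $\mathcal N_{a,\varepsilon,\mathbf c}$ are the minimizers $z$ of $F(a)$, completed by $r=0$.

**Proposition 3.2.** *Assume $0<a<a_*$ and*

$$
F(a)<b_*a .
\tag{3.4}
$$

*Then every minimizing sequence for $F(a)$ has a translated subsequence that converges in $H^1$. For each $\Phi\in\mathcal N_{a,\varepsilon,\mathbf c}$ there is $\omega$, with positive gaps, such that $\Phi\in\mathcal G_{\omega,\nu,\mathbf c}\subset\mathcal N_{a,\varepsilon,\mathbf c}$.*

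*Proof.* A minimizing sequence $z_n$ is bounded by (3.3). Since $q(z_n)\ge b_*a$, condition (3.4) gives $\liminf\mathcal K(f(z_n))>0$. So a translated subsequence has a weak limit $z\ne0$.

Put $w_n=z_n-z$. Local compactness gives $f(z_n)-f(z)-f(w_n)\to0$ and $f(w_n)\rightharpoonup0$ in $L^2$. Therefore

$$
\mathcal F(z_n)=\mathcal F(z)+\mathcal F(w_n)+o(1).
$$

If $\|w\|^2=ta$ with $t>0$, homogeneity gives

$$
\mathcal F(w)=t\mathcal F(w/\sqrt t)+(t^{-1}-1)\mathcal K(f(w))\ge tF(a)+(t^{-1}-1)\mathcal K(f(w)).
$$

Suppose that $t=\|z\|^2/a<1$. Applying the last inequality to $z$ and to $w_n$, we find

$$
F(a)\ge F(a)+\Big(\frac1t-1\Big)\mathcal K(f(z))+\Big(\frac1{1-t}-1\Big)\limsup\mathcal K(f(w_n)).
$$

This is impossible, because $\mathcal K(f(z))>0$ or $\limsup\mathcal K(f(w_n))>0$. Thus $z_n\to z$ in $L^2$ and in $L^4$. It follows that $z$ is a minimizer and that $q(z_n)\to q(z)$, so the convergence holds in $H^1$.

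The Lagrange multiplier $\omega$ of a minimizer satisfies $\omega a=\mathcal K(f)-F(a)>-b_*a$. So the gaps are positive, and the corresponding $\Phi$ solves (1.2) with $2S(\Phi)=F(a)+\omega a$.

Let $\Phi'=(z',\varphi_3')$ be any nonzero solution of the same equation. The function $t\mapsto\mathcal F(tz')+\omega\|tz'\|^2$, $t>0$, has its strict maximum $2S(\Phi')$ at $t=1$. Choosing $t$ with $\|tz'\|^2=a$ gives $2S(\Phi')\ge F(a)+\omega a$. Equality forces $t=1$ and $\Phi'\in\mathcal N_{a,\varepsilon,\mathbf c}$. ∎

## 4. Proof of the stability results

### 4.1. Stability of the set of minimizers for $d=2$

*Proof of Theorem 1.2 (1).* Take a Schwartz pair with $u_1=e^{i\mathbf e\cdot x}u_2$ and $\|z\|^2=a$. Then $\hat f(\mathbf e)\ne0$. Since $|\xi-\mathbf e|^{-2}$ is not locally integrable in the plane, $\mathcal K(f)\to\infty$ as $\varepsilon\to0$, while $q(z)$ and $b_*$ stay bounded. So (3.4) holds for small $\varepsilon$.

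We show that $a<a_*$ and (3.4) imply stability. By (3.1), (3.3) and the conservation laws, every solution with $2Q_1<a_*$ is bounded in $\mathcal H^1$, and hence global. Let $U_n(0)$ approach $\mathcal N_{a,\varepsilon,\mathbf c}$, and let $t_n$ be arbitrary times. The bounded sequence $U_n(t_n)$ satisfies

$$
\|z_n\|^2\to a,\qquad \mathcal F(z_n)+(D_3r_n,r_n)\to F(a).
$$

Hence $\sqrt a\,z_n/\|z_n\|$ is a minimizing sequence, and $r_n\to0$ in $H^1$. By Proposition 3.2, the distance from $U_n(t_n)$ to $\mathcal N_{a,\varepsilon,\mathbf c}$ tends to zero. This proves the stability.

If $a>a_*$, there is $z$ with $\|z\|^2=a$ and $\mathcal T(z)<\|f\|^2/\gamma$. As $s\to\infty$, we have $s^{-2}\mathcal F(sz(s\,\cdot))\to\mathcal T(z)-\|f\|^2/\gamma<0$. So $F(a)=-\infty$. ∎

### 4.2. Uniqueness and stability of a single wave for $d=2$

*Proof of Theorem 1.2 (2).* Consider any sequence with $a_n\to0$ and $a_n^2\log(1/\varepsilon_n)\to\infty$. By Proposition 3.2 and Section 4.1, it suffices to prove that, for large $n$, condition (3.4) holds and the minimizer is unique up to $G$. We pass to subsequences freely and often omit the index $n$.

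**Step 1. Rescaling.** Put $\lambda=\sqrt{a/2\gamma}$ and $\mu=\varepsilon/\lambda$. Choose $p\in\mathbb R^2$ so that $\xi_1=(\mathbf c/2+p)/\alpha$ and $\xi_2=(\mathbf c/2-p)/\beta$ satisfy $\xi_1-\xi_2=\mathbf e$. Write

$$
u_j(x)=\sqrt\gamma\,\lambda^2e^{i\xi_j\cdot x}v_j(\lambda x),\qquad v^\pm=\tfrac12(v_1\pm v_2),\qquad g=v_1\cdot\overline{v_2}.
$$

The constraint becomes $\|v_1\|^2+\|v_2\|^2=2$. Set $B_j=b_j^0+|p|^2/\alpha_j$, which is bounded. A direct computation gives

$$
\mathcal F(z)=\gamma\lambda^4J(v)+\tfrac12(B_1+B_2)a,\qquad J(v)=\mathcal T(v)+\ell(v)-\mathcal A(g),
\tag{4.1}
$$

where

$$
\ell(v)=\operatorname{Re}\Big(-\frac{8i}{\lambda}\,p\cdot\nabla v^++\frac{2(B_1-B_2)}{\lambda^2}v^+,\ v^-\Big),\qquad
\mathcal A(g)=\int\frac{|\mathbf e+\lambda\xi|^2}{|\xi|^2+\mu^2}|\hat g|^2 .
$$

The group $G$ acts on $v$ by translations, by $\mathrm U(2)$, and by the phase of $v_1$. We use this phase to arrange $\int g\ge0$. Then $\int g=1-2\|v^-\|^2$.

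Let $\Gamma=\frac1{2\pi}K_0(\mu|x|)$ be the kernel of $(-\Delta+\mu^2)^{-1}$, and let $\Lambda=\frac1{2\pi}K_0(\mu)$. Our assumptions give $\mu\to0$ and $\lambda^4\Lambda\to\infty$. Hence

$$
|\ell(v)|\le o(1)\,\|v^+\|_{H^1}\sqrt\Lambda\,\|v^-\| .
\tag{4.2}
$$

Write $\mathcal A(g)=\iint\Gamma g\bar g+\mathcal R(g)$. The multiplier of $\mathcal R$ is bounded in modulus by $2\lambda/|\xi|+\lambda^2$. By (3.2), the Hermitian form $\mathcal R$ has norm $O(\lambda)$ on $L^1\cap L^2$.

Decompose $\Gamma=\Lambda-W+Z$, with $W=(\Lambda-\Gamma)_+$ and $Z=(\Gamma-\Lambda)_+$. The quantity $-2\pi r\Gamma'(r)=\mu rK_1(\mu r)$ lies in $(0,1)$ and tends to $1$ locally uniformly. Consequently $W$ is radially nondecreasing, and

$$
0\le W\le\min(\Lambda,L_+),\qquad 0\le Z\le L_-,\qquad W\to L_+,\qquad Z\to L_-,\qquad |W(x-y)-W(x)|\le W(y)+1 .
\tag{4.3}
$$

Here $L_\pm$ are the positive and negative parts of $L$.

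We call a sequence $k_n$ *tight* if $\lim_{R\to\infty}\limsup_n\int_{|x|>R}(1+W_n)|k_n|=0$. If $k_n$ is tight and $k_n\to k$ in $L^1\cap L^2$, then (4.3) and dominated convergence give

$$
(W-Z)*k_n\to L*k\ \text{ pointwise},\qquad \iint(W-Z)k_n\overline{k_n}\to\iint Lk\bar k .
\tag{4.4}
$$

**Step 2. Convergence of minimizers.** Put

$$
\rho=\tfrac12(|v_1|^2+|v_2|^2),\qquad \Theta(x,y)=\rho(x)\rho(y)-\operatorname{Re}\big(g(x)\overline{g(y)}\big).
$$

Then $\int\rho=1$ and $0\le\Theta\le2\rho(x)\rho(y)$. With $\mathcal D=\iint W\rho\rho+\iint\Gamma(x-y)\Theta(x,y)$, we have

$$
J(v)+\Lambda=\mathcal T(v)+\mathcal D-\iint Z\rho\rho+\ell(v)-\mathcal R(g).
\tag{4.5}
$$

Since $\Lambda\le\Gamma+W$ and $\iint\Theta=1-(\int g)^2\ge2\|v^-\|^2$, we obtain

$$
\Lambda\|v^-\|^2\le\mathcal D .
\tag{4.6}
$$

Also $\iint Z\rho\rho\le C\|\rho\|_{L^1}\|\rho\|_{L^2}\le C\mathcal T^{1/2}$. Together with (4.2), these estimates give $J+\Lambda\ge\frac12(\mathcal T+\mathcal D)-C$ for large $n$.

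For each fixed $\psi\in X$ with $\|\psi\|=1$, we have $J(\psi,\psi)+\Lambda\to I(\psi)$. By (4.1), it follows that $F(a)/a\le-\lambda^2\Lambda/2+C\to-\infty$. So (3.4) holds for large $n$.

Let $v_n$ be minimizers. Then $\mathcal T$ and $\mathcal D$ are bounded. Since $\iint W\rho\rho\le\mathcal D$, we can translate so that $\int W\rho\le\mathcal D$. Then $\int_{|x|>R}\rho_n\le C/W_n(R)$, and $W_n(R)\to\frac1{2\pi}\log R$ for $R>1$. By (4.6), $v_{1,n}$ and $v_{2,n}$ converge to the same function $\psi$, weakly in $H^1$, strongly in $L^2\cap L^4$, and almost everywhere.

In (4.5), the terms $\ell$ and $\mathcal R$ tend to zero, and the term with $Z$ converges. Fatou's lemma gives $\psi\in X$ and

$$
I(\psi)\le\liminf\,(J(v_n)+\Lambda)\le\limsup\,(J(v_n)+\Lambda)\le\inf I .
$$

Thus $\psi$ minimizes $I$, and no term loses mass in the limit. In particular, $v_{j,n}\to\psi$ in $H^1$, and $W(x-y)\rho_n(x)\rho_n(y)$ converges in $L^1(\mathbb R^4)$.

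For $|y|<1$ we have $W(x)\le W(x-y)+1$. Moreover, $\int_{|y|<1}\rho_n$ has a positive limit by Proposition 2.3. It follows that $\rho_n$ is tight.

**Step 3. The Euler–Lagrange equation.** For some $\Omega\in\mathbb R$, the minimizer $v$ lies in the kernel of the real quadratic form

$$
\mathcal E(h)=\mathcal T(h)+\ell(h)+\Omega(\|h_1\|^2+\|h_2\|^2)-2\operatorname{Re}\mathcal A(h_1\cdot\overline{h_2},g).
$$

From $\mathcal E(v)=0$ we get $\Omega=-J(v)+\frac12(\mathcal T(v)+\ell(v))=\Lambda+O(1)$. Put

$$
Y_n=\Omega-\Gamma*g=\tau_n+(W-Z)*g,\qquad \tau_n=\Omega-\Lambda\int g .
$$

By (4.6), $\tau_n$ is bounded, and we may assume $\tau_n\to\tau$. By (4.3), (4.4) and (4.6),

$$
Y_n=W+O(1)\ \text{ uniformly on }\mathbb R^2,\qquad Y_n\to Y:=\tau+L*|\psi|^2\ \text{ pointwise}.
\tag{4.7}
$$

We can rewrite the form as

$$
\mathcal E(h)=\mathcal T(h)+\ell(h)+4\Omega\|h^-\|^2+2\operatorname{Re}\int\overline{Y_n}\,h_1\cdot\overline{h_2}-2\operatorname{Re}\mathcal R(h_1\cdot\overline{h_2},g).
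$$

Test the equation $\mathcal E(v,\cdot)=0$ with $h_1=h_2\in C_c^\infty$, and pass to the limit. This shows that $Y$ is the potential in (2.7).

Define

$$
\|h\|_{(n)}^2=\|h\|_{H^1}^2+\int W|h^+|^2+\Lambda\|h^-\|^2 .
$$

We have $h_1\cdot\overline{h_2}=|h^+|^2-|h^-|^2+2i\operatorname{Im}(h^-\cdot\overline{h^+})$. By (4.7), $\operatorname{Re}Y_n\le\Lambda+C$ and $\operatorname{Im}Y_n$ is bounded. Using also (4.2), we get

$$
\mathcal E(h)\ge\mathcal T(h)+2\int\operatorname{Re}Y_n\,|h^+|^2+\Lambda\|h^-\|^2-o(1)\|h\|_{(n)}^2 .
\tag{4.8}
$$

**Step 4. Uniqueness.** Suppose that $v_n$ and $v_n'$ are minimizers in different orbits. By Step 2 and Proposition 2.3, we may assume that they have the same limit $\psi$.

Move $v_n'$ by the element of $\mathbb R^2\times\mathrm U(2)$ that minimizes $\|v_n'^{+}-v_n^+\|$. The translations tend to zero and the matrices asymptotically fix $\psi$. So the convergence, the tightness and the condition $\int g'\ge0$ are preserved.

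Since $\mathcal A$ is quadratic in $g$ and $\mathcal E(v,\cdot)=0$, we have the exact identity

$$
0=J(v')-J(v)=\mathcal E(v'-v)-\mathcal A(g'-g).
$$

Put $h_n=(v'-v)/\|v'-v\|_{(n)}$ and $k_n=v_1'\cdot\overline{h_{2,n}}+h_{1,n}\cdot\overline{v_2}$. The identity becomes

$$
\mathcal E(h_n)=\mathcal A(k_n).
\tag{4.9}
$$

As in Step 2, both components of $h_n$ converge to some $\chi\in X$, weakly in $H^1$ and strongly in $L^2\cap L^4$. The constraint gives $h_n\perp v+v'$, so $\chi\perp\psi$. The choice of the group element gives $\chi\perp\partial_j\psi$ and $\chi\perp\mathsf X\psi$ for all skew-Hermitian $\mathsf X$.

Next, $k_n\to2\operatorname{Re}(\psi\cdot\bar\chi)$ in $L^1\cap L^2$. The sequence $k_n$ is tight by the Cauchy–Schwarz inequality, because $\rho_n,\rho_n'$ are tight and $\int(1+W)|h_n|^2$ is bounded. From $\int g=1-2\|v^-\|^2$ and (4.6), we have

$$
\int k_n=-2\operatorname{Re}(h_n^-,v^-+v'^-)=O(\Lambda^{-1}).
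$$

So $\Lambda|\int k_n|^2\to0$, and (4.4) yields

$$
-\mathcal A(k_n)\to4\iint L\operatorname{Re}(\psi\cdot\bar\chi)\operatorname{Re}(\psi\cdot\bar\chi).
$$

By (4.7)–(4.9) and Fatou's lemma, $\mathcal B_0(\chi)\le0$. Proposition 2.3 gives $\chi=0$. Then $\|h_n\|\to0$ and $\mathcal A(k_n)\to0$, and (4.7)–(4.9) imply

$$
\mathcal T(h_n)+2\int W|h_n^+|^2+\Lambda\|h_n^-\|^2\to0 .
$$

This contradicts $\|h_n\|_{(n)}=1$. ∎

### 4.3. Stability near the mass resonance for $d=2,3$

*Proof of Theorem 1.3.* For small $\delta$, (1.3) and (1.5) give $b_1>0$. They also give $\alpha\ne\gamma$, because $1/\alpha-1/\gamma=1/\beta+\kappa>0$. So ground states exist, and Theorem 1.1 applies.

Suppose that the theorem fails. Then there are parameters satisfying its hypotheses with $\delta_n\to0$, and unstable ground states $\Phi_n$. We may assume that the coefficients and the directions $\mathbf e_n$ converge, and that $b_3/b_2\to\theta_3$. Put $\theta_2=1$ and $\theta_1=1+\theta_3$.

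**Step 1. Rescaling.** Let $\lambda=\sqrt{b_2}$, $\xi_2=\mathbf c/2\beta$, $\xi_3=\mathbf c/2\gamma$ and $\xi_1=\xi_2+\xi_3$. Write

$$
u_j(x)=\frac{\lambda^2}{|\xi_3|}e^{i\xi_j\cdot x}v_j(\lambda x).
\tag{4.10}
$$

This is an isomorphism of $\mathcal H^1$ that maps $G$-orbits to $G$-orbits. It gives $S(U)=\lambda^{6-d}|\xi_3|^{-2}S_n(V)$, where

$$
\begin{aligned}
S_n(V)={}&\frac\alpha2\Big\|\Big(\nabla-\frac{i\kappa\mathbf c}{2\lambda}\Big)v_1\Big\|^2+\frac\beta2\|\nabla v_2\|^2+\frac\gamma2\|\nabla v_3\|^2+\sum_j\frac{b_j}{2b_2}\|v_j\|^2\\
&+\operatorname{Re}\Big(v_3,\Big(i\mathbf e_n+\frac{\lambda}{|\xi_3|}\nabla\Big)(v_1\cdot\overline{v_2})\Big).
\end{aligned}
$$

By (1.5), the quantities $\lambda/|\xi_3|$, $|\kappa||\mathbf c|/\lambda$ and $|\kappa||\mathbf c|^2/b_2$ tend to zero. By (1.3), $b_j/b_2\to\theta_j$. Hence the quadratic and cubic parts of $S_n$ converge to those of $S_\infty$, in $C^2$ on bounded subsets of $\mathcal H^1$.

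Let $V_n$ correspond to $\Phi_n$. By Proposition 3.1, $V_n$ maximizes the quotient of $S_n$. After normalization, it is therefore a maximizing sequence for the quotient of $S_\infty$. By Proposition 3.1 again, after translations $V_n$ converges in $\mathcal H^1$ to a ground state $V$ of $S_\infty$. The boundedness of $V_n$ and (4.10) also give the norm bound in Remark 1.1.

**Step 2. Coercivity.** Since $\theta_1=\theta_2+\theta_3$, the functional $\mathcal Q(V)$ of Section 2.1 is a constant multiple of $Q_1(U)+\theta_3Q_2(U)$. In particular, it is conserved. We claim that there is $c_0>0$ such that, for large $n$,

$$
S_n''(V_n)[H,H]\ge c_0\|H\|_{\mathcal H^1}^2\qquad\text{if }\mathcal Q'(V_n)H=0\text{ and }H\perp T_{V_n}.
\tag{4.11}
$$

Otherwise, there are $H_n$ of norm one satisfying these constraints, with $\limsup S_n''(V_n)[H_n,H_n]\le0$. A weak limit $H$ satisfies $\mathcal Q'(V)H=0$ and $H\perp T_V$. We have $S_n''(V_n)\to S_\infty''(V)$ in norm, and the form $N_\infty''(V)$ is weakly continuous. So $S_\infty''(V)[H,H]\le0$, and $H=0$ by Proposition 2.1. Then $\|H_n\|_*\to0$, a contradiction.

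**Step 3. Stability.** Fix a large $n$. For $K>0$, the functional

$$
\mathcal W(V)=S_n(V)-S_n(V_n)+K\big(\mathcal Q(V)-\mathcal Q(V_n)\big)^2
$$

is conserved and $G$-invariant, and has a critical point at $V_n$. By (4.11), its Hessian there is coercive on $T_{V_n}^\perp$ when $K$ is large.

Let $V$ be close to $GV_n$ in $\mathcal H^1$, and choose $g\in G$ minimizing $\|V-gV_n\|$. Then $H=g^{-1}V-V_n$ is orthogonal to $T_{V_n}$. It is also small in $\mathcal H^1$, because convergence in $L^2$ and in $\mathcal H^1$ are equivalent on the orbit. Taylor's formula gives, for some $c_1>0$,

$$
\mathcal W(V)\ge c_1\operatorname{dist}_{\mathcal H^1}(V,GV_n)^2
$$

in a neighborhood of the orbit.

By conservation of $\mathcal W$ and continuity in time, a solution that starts sufficiently close to the orbit stays as close to it as we wish. Such a solution is bounded in $\mathcal H^1$, and so it is global by Theorem 1.1. Thus $\Phi_n$ is orbitally stable, which is a contradiction. ∎

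*Proof of Corollary 1.4.* Here $\kappa=0$ and $b_2=b_3=\omega-|\mathbf c|^2/8\alpha$, so Theorem 1.3 applies. ∎

## Appendix A. Sign of the momentum of a ground state

**Proposition A.1.** *If $b_1,b_2,b_3>0$, then every $\Phi\in\mathcal G_{\omega,\nu,\mathbf c}$ satisfies $\mathbf c\cdot\mathbf P(\Phi)\le0$. In particular, no ground state satisfies (1.4) when $d=2$.*

*Proof.* Put $\|U\|_*^2=\sum_j(D_ju_j,u_j)$. Complex conjugation preserves $N$, $\|u_j\|$ and $\|\nabla u_j\|$, and reverses $\mathbf P$. Hence

$$
N(\overline\Phi)=N(\Phi)<0,\qquad \|\overline\Phi\|_*^2=\|\Phi\|_*^2-4\,\mathbf c\cdot\mathbf P(\Phi).
$$

By Proposition 3.1, $\Phi$ maximizes $-N/\|\cdot\|_*^3$, so $\|\overline\Phi\|_*\ge\|\Phi\|_*$. This proves the first assertion. For $d=2$, the left side of (1.4) is $\mathbf c\cdot\mathbf P(\Phi)$. ∎
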